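\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathrm{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\sumi}{\sum_{i=1}^{\lfloor nt\rfloor}}
\newcommand{\assumption}[1]{\medskip\noindent\textbf{Assumption (#1):}}

\begin{document}

\title{A short proof of the central limit theorem\\ for bipower variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give a short proof of the stable central limit theorem of
Barndorff-Nielsen, Graversen, Jacod and Shephard for realised generalised
bipower variation. The bias of the statistic, which takes up most of the
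existing proofs, is handled by applying It\^{o}'s formula to a Gaussian
expectation evaluated at the current spot covariance. The argument covers the
multivariate theorem in full, with drift, leverage and jumps in volatility.
When the spot covariance is invertible it needs no smoothness of the test
functions.
\end{abstract}

\section{Introduction}

In this paper we return to the limit theorem which underlies inference based on
realised variance, realised power variation and realised bipower variation.
This is Theorem 2 of \citet{BGJS}, henceforth BGJS. We prove it in its full
generality by a simpler method, which also shows that its most technical
hypothesis is not needed.

Write $Y$ for a vector of $d$ log-prices and
$\Delta_i^nY=Y_{i/n}-Y_{(i-1)/n}$ for its high frequency returns. Given
functions $g$ and $h$ on $\R^d$, with values in the $d_1\times d_2$ and the
$d_2\times d_3$ matrices, the realised generalised bipower variation is
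\begin{equation}
Y^n(g,h)_t=\frac1n\sumi g(\sqrt n\,\Delta_i^nY)\,h(\sqrt n\,\Delta_{i+1}^nY).
\label{stat}
\end{equation}

\begin{example}\label{ex:first}
\textbf{(a)} The choice $g(y)=yy'$, $h=I$ gives realised covariation; see
\citet{JP98} and, in the scalar case, \citet{BS02}.
\textbf{(b)} The choice $g(y)=|y^j|^r$, $h=1$ gives the realised power variation
studied by \citet{BS03}.
\textbf{(c)} The choice $g(y)=|y^j|^r$, $h(y)=|y^j|^s$ gives the realised
bipower variation of \citet{BS04}. Low powers are used for robustness to jumps,
so functions which are not differentiable at zero matter in practice.
\end{example}

The hard part of the theorem is to show that the conditional bias of a summand
in (\ref{stat}) is, on average, $o(n^{-1/2})$. BGJS write this out for $d=1$,
$h=1$, zero drift and locally Lipschitz $g$, and refer to \citet{BGJPS} for the
general case. Their method is to expand $g$ around a Gaussian approximation to
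the return. The error of the approximation is cut into five pieces, with the
jumps of the volatility truncated at a level depending on $n$. The points where
$g$ is not differentiable have to be avoided, and powers below one call for
further arguments. The later accounts in \citet{J08}, \citet{KP08},
\citet{PV10} and \citet[Chapters 5 and 11]{JP12} rest on the same expansion.
\citet{MZ09} take a different route, making volatility locally constant by a
contiguous change of measure. Their theory is developed for continuous,
non-degenerate volatility, and so does not give the whole theorem.

Here neither $g$ nor the return is expanded. During each sampling interval we
forecast $g(\sqrt n\,\Delta_i^nY)$ as though the spot covariance would stay at
its \emph{current} value, and we apply It\^{o}'s formula to this forecast. The
leading terms cancel by the heat equation. The next term is odd in the return,
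and so averages out. The remaining terms, which include the entire effect of
the volatility jumps, contribute $O(n^{-1})$.

The device has a history in other settings. It is a continuous time relative of
the replacement method of \citet{L22}. Its closest precedent is in option
pricing, where \citet{A03,A12} applies It\^{o}'s formula to the Black--Scholes
function at a moving variance in order to isolate the effect of leverage. We do
not know of an earlier use of it for the present theorem. The other ingredients
of our proof, namely localisation, the Gaussian approximation and the passage
to a martingale limit theorem, are those of BGJS and \citet{BGJPS}. We include
them so that the proof is complete.

The paper is arranged as follows. Section \ref{sec:model} fixes the model and
Section \ref{sec:clt} states the theorem. Section \ref{sec:borel} records an
extension to discontinuous test functions, and Section \ref{sec:conclusion}
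concludes. The theorem is proved in Section \ref{sec:proof} and the extension
in Section \ref{sec:proof2}.

\section{Notation and models}\label{sec:model}

All processes live on a filtered probability space
$(\Omega,\mathcal F,(\mathcal F_t)_{t\ge0},P)$, which we may take to satisfy
the usual conditions. Brownian motions and Poisson measures on this space are
understood relative to its filtration, and $|\cdot|$ is the Euclidean norm of a
vector or array. Prices follow a Brownian semimartingale.

\assumption{H} For a $d'$-dimensional standard Brownian motion $W$,
\[
Y_t=Y_0+\int_0^ta_u\,\dd u+\int_0^t\sigma_{u-}\,\dd W_u .
\]
The drift $a$ is predictable with locally bounded paths, and the $d\times d'$
matrix process $\sigma$ is adapted and c\`{a}dl\`{a}g.
\medskip

The spot covariance is $\Sigma_t=\sigma_t\sigma_t'$. With $\rho_\sigma(f)$
denoting the mean of $f$ under the law $N(0,\sigma\sigma')$, the quantity which
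(\ref{stat}) estimates is
\[
Y(g,h)_t=\int_0^t\rho_{\sigma_u}(g)\,\rho_{\sigma_u}(h)\,\dd u .
\]

\section{Central limit theorem}\label{sec:clt}

\subsection{Assumptions on the process}

The following two conditions, and their labels, are those of BGJS.

\assumption{H1} In addition to (H),
\begin{align}
\sigma_t={}&\sigma_0+\int_0^ta^*_u\,\dd u+\int_0^t\sigma^*_{u-}\,\dd W_u
+\int_0^tv^*_{u-}\,\dd V_u\notag\\
&+\int_0^t\!\!\int_E\varphi\circ w(u-,x)\,(\mu-\nu)(\dd u,\dd x)
+\int_0^t\!\!\int_E(w-\varphi\circ w)(u-,x)\,\mu(\dd u,\dd x).\label{vol}
\end{align}
The Brownian motions $W$ and $V$ and the Poisson measure $\mu$ are independent.
The intensity of $\mu$ is $\nu=\dd u\otimes F(\dd x)$, with $F$ a
$\sigma$-finite measure on a Polish space $(E,\mathcal E)$. The arrays
$a^*,\sigma^*,v^*$ are adapted and c\`{a}dl\`{a}g, and $a^*$ is predictable and
locally bounded. The function $\varphi$ is continuous, has compact support and
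is the identity near $0$. The array $w(\omega,u,x)$ is c\`{a}dl\`{a}g in $u$ and
$\mathcal F_u\otimes\mathcal E$-measurable for fixed $u$. Lastly, there are
stopping times $S_k\uparrow\infty$ and non-random functions $\psi_k$ with
$|w(u,x)|\le\psi_k(x)$ for $u<S_k$ and $\int_E(1\wedge\psi_k^2)\,\dd F<\infty$.

\assumption{H2} The matrix $\Sigma_t(\omega)$ is invertible for all $t$ and
$\omega$.

\subsection{Assumptions on $g$ and $h$}

Conditions on a matrix function $f$ are meant entry by entry.

\assumption{K0} $f$ is even, continuous and of at most polynomial growth.

\assumption{K1} $f$ is an even $C^1$ function whose gradient grows at most
polynomially.

\begin{remark}\label{rem:K2}
Clearly (K1) implies (K0). For functions which are not $C^1$, BGJS use a
condition (K2). It asks that $f$ be even, that for some $r\in(0,1]$
\[
|f(x+y)-f(x)|\le C(1+|x|^p)|y|^r\qquad\text{when }|y|\le1,
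\]
and that $f$ be $C^1$ off a closed set, with further restrictions on that set
and on the gradient near it. The displayed bound gives continuity and, by
taking steps of length at most one from the origin, polynomial growth. So (K2)
also implies (K0).
\end{remark}

\subsection{Central limit theorem}

\begin{theorem}\label{thm:main}
Let (H1) hold, and suppose that either
\begin{itemize}
\item[(i)] $g$ and $h$ satisfy (K1), or
\item[(ii)] (H2) holds and $g$ and $h$ satisfy (K0).
\end{itemize}
Then the processes $\sqrt n\,(Y^n(g,h)-Y(g,h))$ converge stably in law to
\[
U(g,h)^{jk}_t=\sum_{j'=1}^{d_1}\sum_{k'=1}^{d_3}\int_0^t
\alpha(\sigma_u,g,h)^{jk,j'k'}\,\dd B_u^{j'k'} .
\]
Here $B$ is a standard Brownian motion on an extension of the space,
independent of $\mathcal F$, and $\alpha\alpha'=A$, the matrix $A$ being indexed
by pairs and given by
\begin{align}
A(\sigma,g,h)^{jk,j'k'}=\sum_{l,l'=1}^{d_2}\Big\{
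&\rho_\sigma(g^{jl}g^{j'l'})\rho_\sigma(h^{lk}h^{l'k'})
+\rho_\sigma(g^{jl})\rho_\sigma(h^{l'k'})\rho_\sigma(g^{j'l'}h^{lk})\notag\\
&+\rho_\sigma(g^{j'l'})\rho_\sigma(h^{lk})\rho_\sigma(g^{jl}h^{l'k'})\notag\\
&-3\rho_\sigma(g^{jl})\rho_\sigma(g^{j'l'})\rho_\sigma(h^{lk})
\rho_\sigma(h^{l'k'})\Big\}.\label{A}
\end{align}
\end{theorem}

\begin{remark}
Case (i) is assumption (J1) of BGJS. Their assumption (J2) consists of (H1),
(H2) and (K2), and falls under case (ii) by Remark \ref{rem:K2}. Thus Theorem
\ref{thm:main} contains the whole of their Theorem 2. The
$\mathcal F$-conditional law of $U(g,h)$ depends only on $A$, so we may take
$\alpha=A^{1/2}$.
\end{remark}

\subsection{Leading example}

\begin{example}[Example \ref{ex:first}(c) continued]
Let $\mu_r$ be the $r$-th absolute moment of $N(0,1)$. Then
\[
A(\sigma,g,h)=\left(\mu_{2r}\mu_{2s}+2\mu_r\mu_s\mu_{r+s}
-3\mu_r^2\mu_s^2\right)(\Sigma^{jj})^{r+s}.
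\]
Case (i) applies when $r,s>1$. Case (ii) applies for all $r,s>0$, and its proof
makes no distinction between powers above and below one.
\end{example}

\section{Discontinuous test functions}\label{sec:borel}

With a few more lines, continuity can be removed as well.

\begin{theorem}\label{thm:borel}
Under (H1) and (H2), the conclusion of Theorem \ref{thm:main} holds for all
even Borel functions $g$ and $h$ of at most polynomial growth.
\end{theorem}

\begin{example}
If $g(y)=1_{\{|y^j|\le z\}}$ and $h=1$, then $Y^n(g,h)_1$ is the proportion of
scaled returns lying in $[-z,z]$, and $A=\rho_\sigma(g)\{1-\rho_\sigma(g)\}$.
\citet{TT14} study the related empirical distribution function of locally
standardised returns. They allow jumps in prices, and assume that the diffusion
coefficients of $\sigma$ are themselves It\^{o} semimartingales.
\end{example}

\section{Conclusion}\label{sec:conclusion}

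The bias of realised generalised bipower variation can be read off from
It\^{o}'s formula, because the Gaussian forecast of a function of the return
has derivatives in the covariance which stay bounded as the horizon shrinks.
This removes the expansion of the return, the truncation of volatility jumps at
a moving level, and all analysis of the set where $g$ or $h$ fails to be
differentiable. We have not considered jumps in prices or market microstructure
noise, and it would be useful to know how far the same calculation simplifies
the theory there.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Strategy for the proof}

After localising in Subsection \ref{ss:local}, we split the normalised error in
Subsection \ref{ss:main} into a part built from conditionally Gaussian
variables, which produces the limit, and a remainder. This reduces the theorem
to the bias estimate (\ref{bias}). Subsections \ref{ss:aux} and \ref{ss:bias}
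prove that estimate and are the new part of the argument.

Besides standard stochastic calculus, we use only the following special case of
\citet[Theorem IX.7.28]{JS03}, on which BGJS also rely.

\begin{proposition}\label{prop:JS}
Let $\chi_i^n$ be $\mathcal F_{i/n}$-measurable random vectors with
$\sup_{i,n}\E|\chi_i^n|^4<\infty$ and $\E[\chi_i^n|\mathcal F_{(i-1)/n}]=0$, and
let $(\alpha_u)$ be an adapted c\`{a}dl\`{a}g matrix process. Suppose that
\begin{itemize}
\item[(a)] $\E[\chi_i^n\,\Delta_i^nN|\mathcal F_{(i-1)/n}]=0$ whenever $N$ is a
component of $W$ or a bounded martingale orthogonal to $W$;
\item[(b)] $n^{-1}\sumi\E[\chi_i^n(\chi_i^n)'|\mathcal F_{(i-1)/n}]\to
\int_0^t\alpha_u\alpha_u'\,\dd u$ in probability, for each $t$.
\end{itemize}
Then the processes $n^{-1/2}\sumi\chi_i^n$ converge stably in law to
$\int_0^t\alpha_u\,\dd B_u$, where $B$ is a standard Brownian motion on an
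extension of the space, independent of $\mathcal F$.
\end{proposition}

\subsection{Notational conventions}

We suppress the dependence on $n$ and write
\[
t_i=i/n,\qquad \E_i=\E[\,\cdot\,|\mathcal F_{t_i}],\qquad c_i=\Sigma_{t_i}.
\]
The norm of $L^q(P)$ is $\|\cdot\|_q$, and a dot is the inner product of two
arrays. Constants $C$, including those implicit in $O(\cdot)$, are non-random
and do not depend on $i$ or $n$. A sequence of processes is \emph{negligible} if
it tends to zero in probability, locally uniformly in time.

For $s\in[t_{i-1},t_i]$, the index $i$ being understood, the scaled return so
far and its Gaussian approximation are
\[
X_s=\sqrt n\,(Y_s-Y_{t_{i-1}}),\qquad
\bar X_s=\sqrt n\,\sigma_{t_{i-1}}(W_s-W_{t_{i-1}}).
\]
Their values at $s=t_i$ are called $\xi_i$ and $\beta_i$ respectively. For a
non-negative definite matrix $v$, and with $Z$ a standard normal vector, put
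\[
P_vf(x)=\E f(x+v^{1/2}Z),\qquad \Phi_f(v)=P_vf(0).
\]
Thus $\rho_{\sigma_s}(f)=\Phi_f(\Sigma_s)$ and
$\E_{i-1}f(\beta_i)=\Phi_f(c_{i-1})$. Under (K0), $P_vf(x)$ is even in $x$ and,
by dominated convergence, continuous in $(v,x)$.

\subsection{Model and basic assumptions}\label{ss:local}

Let $\mathcal S$ be the class of bounded processes of the form
\begin{equation}
\Gamma_t=\Gamma_0+\int_0^tb_u\,\dd u+M_t,\qquad |b_t|\le C,\qquad
\dd\langle M\rangle_t\le C\,\dd t,\label{classS}
\end{equation}
where $M$ is a locally square integrable martingale, and the brackets
$\langle M\rangle$ and $[M]$ are summed over its entries. We shall work under
the following condition.

\assumption{Ha} (H) holds with $a$ bounded and $\sigma\in\mathcal S$, and
$\Sigma$ stays in a set of symmetric matrices
$\mathcal C=\{c:\lambda I\le c\le KI\}$, where $\lambda=0$ in case (i) and
$\lambda>0$ in case (ii).

\begin{lemma}\label{lem:local}
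It is enough to prove the theorem with (Ha) in place of (H1) and (H2).
\end{lemma}

\begin{proof}
Let $D_k$ be the compact set of $d\times d'$ matrices $z$ with
$\lambda_kI\le zz'\le kI$, where $\lambda_k=0$ in case (i) and $\lambda_k=1/k$ in
case (ii). Each $D_k$ lies in the interior of $D_{k+1}$, and $\sigma$ stays in
their union. The exit times $R_k=\inf\{t:\sigma_t\notin D_k\}$ increase to a
limit $R$, which is a.s.\ infinite. Indeed, $\sigma$ is quasi-left-continuous by
(\ref{vol}), so on $\{R<\infty\}$ we would have $\sigma_{R_k}\to\sigma_R$. This
would put $\sigma_{R_k}$ in the interior of $D_k$ for large $k$, contradicting
right-continuity.

Let $T_k$ be the minimum of $R_k$, $S_k$ and the first time that one of
$|a|,|a^*|,|\sigma^*|,|v^*|$ exceeds $k$. Then $T_k\uparrow\infty$. Define
$\tilde\sigma$ by stopping $\sigma$ at $T_k$ and deleting the jump at $T_k$ if it
lands outside $D_{k+1}$; on $\{T_k=0\}$ let $\tilde\sigma$ be a constant in
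$D_k$. So $\tilde\sigma$ stays in $D_{k+1}$. For $0<u\le T_k$, and writing $w$ for
$w(u-,x)$, its jump coefficient is
$\tilde w=w1_{\{\sigma_{u-}+w\in D_{k+1}\}}$. This is bounded and, since
$\sigma_{u-}\in D_k$, we have $\tilde w=w=\varphi(w)$ when $|w|$ is below a fixed
threshold. Hence
\[
|\tilde w|^2+|\tilde w-\varphi(w)|\le C(1\wedge\psi_k^2).
\]
For $\tilde\sigma$ the second line of (\ref{vol}) becomes
$\iint\tilde w\,\dd(\mu-\nu)+\iint\{\tilde w-\varphi(w)\}\,\dd\nu$, the integrals
being over $(0,t\wedge T_k]\times E$. It follows that $\tilde\sigma\in\mathcal S$.

The model with volatility $\tilde\sigma$ and drift $a1_{\{|a|\le k\}}$ therefore
satisfies (Ha). On $\{T_k>t+1\}$ it yields the same $Y^n(g,h)$, $Y(g,h)$ and
$U(g,h)$ up to time $t$ as the original model. The probability of this event
tends to one as $k\to\infty$.
\end{proof}

From now on (Ha) is in force. For $\Gamma\in\mathcal S$ and $u\le s\le u+1$,
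\begin{equation}
\|\Gamma_s-\Gamma_u\|_2\le C(s-u)^{1/2},\qquad
|\E[\Gamma_s-\Gamma_u|\mathcal F_u]|\le C(s-u).\label{incr}
\end{equation}
If $\kappa$ is smooth near a compact convex set containing the values of
$\Gamma$, then $\kappa(\Gamma)\in\mathcal S$, because both the second order terms
in It\^{o}'s formula and $\dd[\kappa(\Gamma)]$ are dominated by $C\,\dd[M]$. In
particular $\Sigma\in\mathcal S$. The Kunita--Watanabe inequality then gives
\begin{equation}
\dd[Y^j,\Sigma^{kl}]_s=\theta_s^{jkl}\,\dd s\label{theta}
\end{equation}
for a bounded predictable array $\theta$, which measures leverage.

The Burkholder--Davis--Gundy inequality, It\^{o}'s isometry and (\ref{incr})
show that, for $q\ge1$ and $s\in[t_{i-1},t_i]$,
\begin{equation}
\E_{i-1}\sup_{t_{i-1}\le u\le t_i}(|X_u|+|\bar X_u|)^q\le C_q,\qquad
\|X_s-\bar X_s\|_2+\|\sigma_s-\sigma_{t_{i-1}}\|_2\le Cn^{-1/2}.\label{basic}
\end{equation}
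Consequently, inside a continuous function of polynomial growth of such
variables, we may replace $X_s$ by $\bar X_s$ and $\Sigma_s$ by $c_{i-1}$ with an
error which tends to zero in $L^2$, uniformly in $i$ and $s$. (The function is
uniformly continuous on compact sets, and the moment bounds control the tails.)
We call this \emph{freezing}.

\subsection{Main decomposition}\label{ss:main}

Up to an error $O(n^{-1/2})$, the process $\sqrt n\,(Y^n(g,h)-Y(g,h))_t$ equals
$n^{-1/2}\sumi\zeta_i$, where
\[
\zeta_i=g(\xi_i)h(\xi_{i+1})-n\int_{t_{i-1}}^{t_i}(\Phi_g\Phi_h)(\Sigma_s)\,\dd s .
\]
Write $\zeta_i=\bar\zeta_i+\eta_i$, with
\begin{align}
\bar\zeta_i={}&g(\beta_i)\{h(\beta_{i+1})-\Phi_h(c_i)\}
+\{g(\beta_i)-\Phi_g(c_{i-1})\}\Phi_h(c_{i-1}),\notag\\
\eta_i={}&\{g(\xi_i)h(\xi_{i+1})-g(\beta_i)h(\beta_{i+1})\}
+g(\beta_i)\{\Phi_h(c_i)-\Phi_h(c_{i-1})\}\notag\\
&-n\int_{t_{i-1}}^{t_i}\{(\Phi_g\Phi_h)(\Sigma_s)-(\Phi_g\Phi_h)(c_{i-1})\}\,\dd s .
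\label{eta}
\end{align}
Since $\E_{i-1}\bar\zeta_i=0$, we have $\E_{i-1}\eta_i=\E_{i-1}\zeta_i$.

\begin{lemma}\label{lem:gauss}
The processes $n^{-1/2}\sumi\bar\zeta_i$ converge stably in law to $U(g,h)$.
\end{lemma}

\begin{proof}
Put $\beta_0=0$ and $\chi_i=m(\beta_{i-1},\beta_i,c_{i-1})$, where
\[
m(x,y,c)=g(x)\{h(y)-\Phi_h(c)\}+\{g(y)-\Phi_g(c)\}\Phi_h(c).
\]
The sum $\sum_{i\le k}(\bar\zeta_i-\chi_i)$ telescopes to two terms with bounded
fourth moments, so its maximum over $k\le nt$ is of order at most $n^{1/4}$ in
probability. It is therefore enough to apply Proposition \ref{prop:JS} to the
$\chi_i$, which have bounded fourth moments and satisfy $\E_{i-1}\chi_i=0$.

Given $\mathcal F_{t_{i-1}}$, the variable $\chi_i$ is an even function of
$\Delta_i^nW$. This gives (a) for the components of $W$. By It\^{o}'s
representation theorem $\chi_i$ is also a stochastic integral with respect to
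$W$ over $(t_{i-1},t_i]$, which gives (a) for $N$ orthogonal to $W$.

For (b), fix the indices and note that
$\E_i[\chi_{i+1}^{jk}\chi_{i+1}^{j'k'}]=Q(\beta_i,c_i)$, where
$Q(x,c)=\E[(m^{jk}m^{j'k'})(x,c^{1/2}Z,c)]$. This is a polynomial in the entries
of $g(x)$ with coefficients continuous in $c$. By freezing we may replace
$Q(\beta_i,c_i)$ by $Q(\beta_i,c_{i-1})$. The latter has
$\mathcal F_{t_{i-1}}$-conditional mean $\bar Q(c_{i-1})$, where
$\bar Q(c)=\E Q(c^{1/2}Z,c)$, and the deviations from these means are
martingale differences bounded in $L^2$. So the average in (b) has the same
limit as the Riemann sums of $\bar Q(\Sigma_u)$, namely
$\int_0^t\bar Q(\Sigma_u)\,\dd u$.

It remains to compute $\bar Q(\sigma\sigma')$, which is the mean of
$m^{jk}m^{j'k'}$ when $x$ and $y$ are independent $N(0,\sigma\sigma')$ vectors.
Write $\rho=\rho_\sigma$ and $\cov(f_1,f_2)=\rho(f_1f_2)-\rho(f_1)\rho(f_2)$, and
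let $(g_1,h_1,g_2,h_2)=(g^{jl},h^{lk},g^{j'l'},h^{l'k'})$. Multiplying out gives
the sum over $l,l'$ of
\begin{multline*}
\rho(g_1g_2)\cov(h_1,h_2)+\rho(g_1)\rho(h_2)\cov(g_2,h_1)\\
+\rho(g_2)\rho(h_1)\cov(g_1,h_2)+\rho(h_1)\rho(h_2)\cov(g_1,g_2),
\end{multline*}
which is (\ref{A}).
\end{proof}

Next, freezing in (\ref{eta}) gives
\begin{equation}
\sup_i\|\eta_i\|_2\to0.\label{small}
\end{equation}
As $\eta_i$ is $\mathcal F_{t_{i+1}}$-measurable, the variables
$\eta_i-\E_{i-1}\eta_i$ are martingale differences along even $i$, and also
along odd $i$. By Doob's inequality and (\ref{small}),
$n^{-1/2}\sumi(\eta_i-\E_{i-1}\eta_i)$ is negligible. Theorem \ref{thm:main}
will thus follow once we show that, for each $t$,
\begin{equation}
\mathcal B_n(g,h):=\frac1{\sqrt n}\sumi\|\E_{i-1}\zeta_i\|_1\to0 .\label{bias}
\end{equation}
Since $\zeta_i$ is bilinear in $(g,h)$, we may take all test functions to be
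real valued from here on.

\subsection{Two auxiliary estimates}\label{ss:aux}

Call $f$ \emph{regular} if $f=P_{\varepsilon I}f_0$, where $f_0$ satisfies (K0),
$\varepsilon\ge0$ and $\lambda+\varepsilon>0$. In case (ii) every function
satisfying (K0) is regular, with $\varepsilon=0$. Fix a regular $f$, with
$|f_0(x)|\le C(1+|x|^p)$, and a real function $\kappa$ which is smooth near
$\mathcal C$. The forecast described in the Introduction is
\[
\Lambda(\tau,x,c)=\kappa(c)\,P_{\tau c}f(x),\qquad
(\tau,x,c)\in[0,1]\times\R^d\times\mathcal C,
\]
where $\tau$ is the fraction of the sampling interval still to run. It is
continuous, and even in $x$. Derivatives in $c$ are taken within the space of
symmetric matrices.

\begin{lemma}\label{lem:heat}
For $\tau>0$ the function $\Lambda$ is smooth, and for all $k,l\ge0$
\begin{equation}
\partial_\tau\Lambda=\tfrac12\,c\cdot\nabla_x^2\Lambda,\qquad
|\nabla_x^k\nabla_c^l\Lambda|\le C_{k,l}\,\tau^{-k/2}(1+|x|^p).\label{heat}
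\end{equation}
\end{lemma}

\begin{proof}
We have $P_{\tau c}f=P_vf_0$ with
$v=\tau c+\varepsilon I\ge\tau(\lambda+\varepsilon)I$. On the open set of positive
definite $v$, the function $P_vf_0$ is the convolution of $f_0$ with the
$N(0,v)$ density, so it is smooth in $(v,x)$. Differentiating the density gives
\[
|\nabla_x^kP_vf_0(x)|\le C_k|v^{-1/2}|^k\,
\E\big[(1+|Z|^k)\,|f_0(x+v^{1/2}Z)|\big]\le C_k\,\tau^{-k/2}(1+|x|^p).
\]
The density satisfies the classical identity $\nabla_v=\frac12\nabla_x^2$
\citep{P54}, as is seen from its Fourier transform $\exp(-z'vz/2)$. This gives
the equation in (\ref{heat}), and also
\[
\nabla_cP_{\tau c}f=\tfrac{\tau}{2}\,\nabla_x^2P_{\tau c}f .
\]
So each derivative in $c$ brings two derivatives in $x$, which cost $\tau^{-1}$,
and a factor $\tau$, which cancels that cost. Leibniz's rule takes care of
$\kappa$.
\end{proof}

The next lemma is the heart of the proof.

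\begin{lemma}\label{lem:key}
Let $\delta_i(f,\kappa)=\E_{i-1}[f(\xi_i)\kappa(c_i)]-\Phi_f(c_{i-1})\kappa(c_{i-1})$.
Then for each $t$
\[
\frac1{\sqrt n}\sumi\|\delta_i(f,\kappa)\|_2\to0 .
\]
\end{lemma}

\begin{proof}
For $s\in[t_{i-1},t_i]$ write $\Lambda_s=\Lambda(i-ns,X_s,\Sigma_s)$, and
similarly for the derivatives of $\Lambda$ when $s<t_i$. Then
$\delta_i(f,\kappa)=\E_{i-1}[\Lambda_{t_i}-\Lambda_{t_{i-1}}]$. Let $b$ and $M$ be
the drift and martingale part of $\Sigma$, as in (\ref{classS}). Recalling
(\ref{theta}), put
\[
\gamma=(a,\theta),\qquad G=(\nabla_x\Lambda,\nabla_x\nabla_c\Lambda).
\]
The process $\gamma$ is bounded and predictable. The function $G$ is odd in $x$,
and $|G|\le C\tau^{-1/2}(1+|x|^p)$. On $[t_{i-1},t_i)$, It\^{o}'s formula reads
\begin{align*}
\dd\Lambda_s={}&n\big\{\tfrac12\Sigma_s\cdot\nabla_x^2\Lambda_s
-\partial_\tau\Lambda_s\big\}\,\dd s+\sqrt n\,\gamma_s\cdot G_s\,\dd s
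+\dd\mathcal R_s\\
&+\sqrt n\,\nabla_x\Lambda_{s-}\cdot(\sigma_{s-}\dd W_s)
+\nabla_c\Lambda_{s-}\cdot\dd M_s,
\end{align*}
where, with $M^{\mathrm{cont}}$ the continuous part of $M$,
\[
\dd\mathcal R_s=\nabla_c\Lambda_s\cdot b_s\,\dd s
+\tfrac12\nabla_c^2\Lambda_s\cdot\dd\langle M^{\mathrm{cont}},M^{\mathrm{cont}}\rangle_s
+\{\Lambda_s-\Lambda_{s-}-\nabla_c\Lambda_{s-}\cdot(\Sigma_s-\Sigma_{s-})\}.
\]
The term of order $n$ vanishes by (\ref{heat}). The two stochastic integrals are
martingales up to any time before $t_i$. Only derivatives in $c$ enter
$\mathcal R$, so (\ref{heat}) and Taylor's formula on the convex set
$\mathcal C$ give
\[
|\dd\mathcal R_s|\le C(1+|X_s|^p)(\dd s+\dd[M]_s).
\]
As $X$ is continuous, $[M]$ can be replaced by $\langle M\rangle$ under
$\E_{i-1}$, whence $\E_{i-1}\int|\dd\mathcal R_s|\le C/n$.

Now take conditional expectations and let $s\uparrow t_i$. By (\ref{incr}),
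$\Sigma$ has a.s.\ no jump at $t_i$, so $\Lambda_s\to\Lambda_{t_i}$ a.s., and in
$L^1$ by (\ref{basic}). Substituting $s=(i-\tau)/n$, a convention which we keep
for the rest of the proof, we obtain
\begin{equation}
\sqrt n\,\delta_i(f,\kappa)=\E_{i-1}\int_0^1\gamma_s\cdot G(\tau,X_s,\Sigma_s)\,\dd\tau
+O(n^{-1/2}).\label{key}
\end{equation}

It remains to use the symmetry. Set $\gamma_u=0$ for $u<0$. Then
$\gamma_{s-1/n}$ is $\mathcal F_{t_{i-1}}$-measurable, $\bar X_s$ is
conditionally symmetric and $G$ is odd, so
$\E_{i-1}[\gamma_{s-1/n}\cdot G(\tau,\bar X_s,c_{i-1})]=0$. The integrand in
(\ref{key}) may therefore be replaced by
\[
\Xi_i(\tau)=\gamma_s\cdot\{G(\tau,X_s,\Sigma_s)-G(\tau,\bar X_s,c_{i-1})\}
+(\gamma_s-\gamma_{s-1/n})\cdot G(\tau,\bar X_s,c_{i-1}).
\]
Hence
\[
\frac1{\sqrt n}\sumi\|\delta_i(f,\kappa)\|_2\le\int_0^1e_n(\tau)\,\dd\tau
+\frac{Ct}{\sqrt n},\qquad
e_n(\tau):=\frac1n\sumi\|\Xi_i(\tau)\|_2\le\frac{Ct}{\sqrt\tau}.
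\]
For fixed $\tau>0$, the first term of $\Xi_i(\tau)$ tends to zero in $L^2$,
uniformly in $i$, by freezing. The second has $L^2$ norm at most
$C\tau^{-1/2}\|\gamma_s-\gamma_{s-1/n}\|_4$, and
\[
\int_0^1\frac1n\sumi\|\gamma_s-\gamma_{s-1/n}\|_4\,\dd\tau
\le\int_0^t\|\gamma_u-\gamma_{u-1/n}\|_4\,\dd u\to0,
\]
because translation in time is continuous in $L^4(\dd u\otimes P)$. So
$e_n\to0$ in Lebesgue measure on $(0,1]$, and dominated convergence finishes the
proof.
\end{proof}

\subsection{Proof of $\mathcal B_n(g,h)\to0$}\label{ss:bias}

Suppose first that $g$ and $h$ are regular. Then $\Phi_g$ and $\Phi_h$ are smooth
near $\mathcal C$, by Lemma \ref{lem:heat} with $\tau=1$ and $x=0$. Conditioning
at time $t_i$ and then at time $t_{i-1}$ gives
\begin{align*}
\E_{i-1}\zeta_i={}&\E_{i-1}[g(\xi_i)\,\delta_{i+1}(h,1)]+\delta_i(g,\Phi_h)\\
&-n\int_{t_{i-1}}^{t_i}\E_{i-1}\big[(\Phi_g\Phi_h)(\Sigma_s)
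-(\Phi_g\Phi_h)(c_{i-1})\big]\,\dd s .
\end{align*}
The last term is $O(1/n)$ by (\ref{incr}), since
$(\Phi_g\Phi_h)(\Sigma)\in\mathcal S$. By the Cauchy--Schwarz inequality,
\[
\|\E_{i-1}\zeta_i\|_1\le C\|\delta_{i+1}(h,1)\|_2+\|\delta_i(g,\Phi_h)\|_2+C/n,
\]
and (\ref{bias}) follows from Lemma \ref{lem:key}. This settles case (ii).

Case (i) follows by approximation. Choose $p\ge1$ so that $g$, $h$ and their
gradients are bounded by $C(1+|x|^{p-1})$, and for $C^1$ functions put
\[
|f|_*=\sup_x\frac{|f(x)|+|\nabla f(x)|}{1+|x|^p}.
\]
The mean value theorem gives $|f(x)-f(y)|\le|f|_*(1+|x|^p+|y|^p)|x-y|$. Since
$\Phi_f(zz')=\E f(zZ)$ for any $d\times d'$ matrix $z$, it also gives
$|\Phi_f(\Sigma_s)-\Phi_f(c_{i-1})|\le C|f|_*|\sigma_s-\sigma_{t_{i-1}}|$.
Inserting these bounds in (\ref{eta}), and using (\ref{basic}) and the
Cauchy--Schwarz inequality, we find $\|\eta_i\|_1\le C|g|_*|h|_*n^{-1/2}$. Thus
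\[
\mathcal B_n(g,h)\le Ct\,|g|_*|h|_* ,
\]
with the same $C$ for all $n$ and all pairs of $C^1$ functions.

For $0<\varepsilon\le1$ the functions $g_\varepsilon=P_{\varepsilon I}g$ and
$h_\varepsilon=P_{\varepsilon I}h$ are regular. As $\varepsilon\to0$, the functions
$g_\varepsilon$ and $\nabla g_\varepsilon=P_{\varepsilon I}\nabla g$ converge locally
uniformly to $g$ and $\nabla g$, and stay bounded by $C(1+|x|^{p-1})$. So
$|g-g_\varepsilon|_*\to0$, and likewise $|h-h_\varepsilon|_*\to0$. By bilinearity,
\[
\mathcal B_n(g,h)\le\mathcal B_n(g_\varepsilon,h_\varepsilon)
+Ct\,\big(|g-g_\varepsilon|_*|h|_*+|g_\varepsilon|_*|h-h_\varepsilon|_*\big).
\]
Letting $n\to\infty$ and then $\varepsilon\to0$ proves (\ref{bias}), and with it
Theorem \ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:borel}}\label{sec:proof2}

As in Lemma \ref{lem:local} we may assume (Ha) with $\lambda>0$. The proof of
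Lemma \ref{lem:heat}, with $\varepsilon=0$, applies to any Borel $f$ of polynomial
growth. In particular $\Phi_f$ is smooth near $\mathcal C$, and Lemma
\ref{lem:gauss} holds with the same proof. Continuity of the test functions was
otherwise used only to obtain (\ref{key}) and (\ref{small}).

The derivation of (\ref{key}) does not use evenness, and its constant is the
same for all continuous $f$ with $|f(x)|\le1+|x|^p$. Both $\delta_i(f,\kappa)$
and $G$ are given by integrals of $f$. By dominated convergence, (\ref{key}) is
therefore preserved under pointwise limits of sequences of functions obeying
this bound. Hence it holds for all Borel functions obeying the bound and, by
scaling, for all Borel functions of polynomial growth. Lemma \ref{lem:key} and
(\ref{bias}) follow for even functions as before.

Taking $\kappa=1$ in (\ref{key}) also shows that
$|\E f(\xi_i)-\E f(\beta_i)|\le C_fn^{-1/2}$ for every Borel $f$ of polynomial
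growth. The $N(0,c)$ densities, $c\in\mathcal C$, are bounded by a fixed multiple
of the $N(0,KI)$ density. So, given $\varepsilon>0$, there is a bounded continuous
$\tilde g$ with $\E|(g-\tilde g)(\beta_i)|^4\le\varepsilon$ for all $i$ and $n$.
The choice $f=|g-\tilde g|^4$ then gives
$\E|(g-\tilde g)(\xi_i)|^4\le\varepsilon+C_fn^{-1/2}$. Freezing applies to the
bounded function $\tilde g$, and $\varepsilon$ is arbitrary, so
$\sup_i\|g(\xi_i)-g(\beta_i)\|_4\to0$. The same holds for $h$, and (\ref{small})
follows from (\ref{eta}). \qed

\end{document}
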